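\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Ho}{\mathrm H}
\newcommand{\Du}{\mathrm D}
\newcommand{\K}{\operatorname{K}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Fac}{\operatorname{Fac}}
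\newcommand{\rad}{\operatorname{rad}}
\newcommand{\silt}{\operatorname{silt}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\mmod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[Silting objects and families of bricks]{On $d$-term silting objects and families of bricks in truncated derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The second brick-Brauer--Thrall conjecture predicts that a finite-dimensional algebra with infinitely many $2$-term silting objects has infinitely many bricks of the same dimension. We prove the derived form of this conjecture for every algebra $\La$ of finite global dimension over an algebraically closed field: either $\La$ has finitely many $d$-term silting objects for each $d$, or some truncated derived category $\D^{[-d+2,0]}(\mmod\La)$ contains infinitely many pairwise orthogonal bricks of the same dimension. We obtain this from the derived form of Demonet's lattice point conjecture, which we prove in the same generality. It follows that $\La$ is silting-discrete if and only if each truncated derived category has countably many positive torsion classes, if and only if each finite semibrick of $\D^b(\mmod\La)$ extends to a simple-minded collection.
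\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\La$ be a finite-dimensional algebra over an algebraically closed field $K$. By \cite{AIR,DIJ}, the following sets are either all finite or all infinite.
\begin{enumerate}
\item Isomorphism classes of basic $2$-term silting objects in $\K^b(\proj\La)$.
\item Torsion classes in $\mmod\La$.
\item Isomorphism classes of bricks in $\mmod\La$.
\end{enumerate}
A central problem of $\tau$-tilting theory is to show that infiniteness is always caused by a continuous family of modules. Three conjectures make this precise. They assert that, when the above sets are infinite,
\begin{enumerate}
\item[(a)] there are infinitely many bricks of the same dimension (the second brick-Brauer--Thrall conjecture);
\item[(b)] there are infinitely many pairwise $\Hom$-orthogonal bricks (Enomoto's conjecture);
\item[(c)] some element of $K_0(\proj\La)$ is not the class of a $2$-term presilting object (Demonet's lattice point conjecture).
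\end{enumerate}
An algebra for which the statement in (c) fails is called \emph{$E$-finite}. The conjectures are known for particular classes of algebras, for instance (a) for special biserial algebras \cite{STV}; see the survey \cite{MP1}. Recently, it was shown in \cite{As} that (c) implies (b), and in \cite{MP2} that (c) implies (a).

In \cite{Gu}, Gupta extended the correspondence between silting objects and torsion classes to $d$-term silting objects. Here $\mmod\La$ is replaced by the truncated derived category $\D^{[-d+2,0]}(\mmod\La)$, and torsion classes by positive torsion classes. Semibricks in these categories were then studied in \cite{GZ}. The algebras with finitely many $d$-term silting objects for every $d$ are the \emph{silting-discrete} algebras of \cite{Ai}. For them, every bounded $t$-structure comes from a silting object and the space of stability conditions is contractible \cite{AMY,PSZ}.

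Silting-discreteness has been decided for a number of families, recently in \cite{CJSW,F,Ka}. There is also a general obstruction to it. By \cite{HW}, over a silting-discrete algebra every semibrick of $\D^b(\mmod\La)$ extends to a simple-minded collection, so there is no infinite family of orthogonal bricks. The derived forms of (a) and (b) ask whether such families are the only obstruction. In this work, we show that they are, for all algebras of finite global dimension.

\begin{definition*}(Definition \ref{brick})
An object $X\in\D^b(\mmod\La)$ is a \emph{brick} if $\End(X)=K$ and $\Hom(X,\Sigma^iX)=0$ for all $i<0$. A \emph{semibrick} is a set of bricks such that $\Hom(X,\Sigma^iY)=0$ for all $i\leq 0$ and all distinct members $X,Y$. The \emph{dimension} of $X$ is $\sum_i\dim\Ho^i(X)$.
\end{definition*}

Our main result is the following.

\begin{theorem*}(\ref{main})
Let $\La$ have finite global dimension. The following are equivalent.
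\begin{enumerate}
\item $\La$ is silting-discrete.
\item $\End(T)$ is $E$-finite for every silting object $T$.
\item For every $d$, the category $\D^{[-d+2,0]}(\mmod\La)$ has finitely many bricks of each dimension.
\item For every $d$, each semibrick in $\D^{[-d+2,0]}(\mmod\La)$ is finite.
\item Each finite semibrick in $\D^b(\mmod\La)$ is contained in a simple-minded collection.
\item For every $d$, the category $\D^{[-d+2,0]}(\mmod\La)$ has at most countably many positive torsion classes.
\end{enumerate}
\end{theorem*}

The new implication is $(2)\Rightarrow(1)$, which is the derived form of Demonet's conjecture. The implications starting from (1) are essentially known \cite{AMY,HW}, and the return to (2) uses \cite{MP2}. We make no assumption on the representation type of $\La$.

There are two parts to the proof of $(2)\Rightarrow(1)$. In the first, we mutate a silting object infinitely often at one summand. If no multiple arrows appear, this produces a resolution of at most linear growth. An inequality in the spirit of Golod and Shafarevich \cite{GS} then gives the following uniform bound.

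\begin{theorem*}(\ref{bounded})
Let $\La$ have finite global dimension, and suppose that no endomorphism algebra of a silting object has multiple arrows. Let $S_1,\dots,S_n$ be the simple objects in the heart of a silting object. If $\Hom(S_i,\Sigma^pS_j)=0$ for all $i,j$ and all $p>m$, then all the spaces $\Hom(S_i,\Sigma^pS_j)$ have dimension bounded in terms of $m$ alone.
\end{theorem*}

Through the Euler form, this bounds the $\Ext$-projective objects of a torsion class linearly in the size of its generators (Proposition \ref{linear}). In the second part, we show that a $\tau$-rigid module over an $E$-finite algebra has a submodule of proportional size generated by a module of bounded size (Proposition \ref{small}). Removing such submodules at many successive scales contradicts the linear bound, unless there are only finitely many torsion classes.

We do not prove conjectures (a)--(c) themselves. If $\La$ has infinitely many $2$-term silting objects, the family that we obtain lies in a truncated derived category, and our argument does not place it in $\mmod\La$. We also do not know whether Theorem \ref{main} holds in infinite global dimension.

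\section{Notation and definitions}\label{not}

From now on, $\La$ is a finite-dimensional algebra of finite global dimension over an algebraically closed field $K$, with $n$ simple modules. Modules are finite-dimensional right modules, and objects are counted up to isomorphism. We write $\Du=\Hom_K(-,K)$ and $\hom(X,Y)=\dim\Hom(X,Y)$.

We identify $\D:=\D^b(\mmod\La)$ with $\K^b(\proj\La)$. For $d\geq2$, the category $\D^{[-d+2,0]}(\mmod\La)$ consists of the objects with cohomology in degrees $-d+2,\dots,0$. The category $\D$ has a Serre functor $\nu$, so that $\Du\Hom(X,Y)\cong\Hom(Y,\nu X)$ \cite[\S~I.4.6]{H}. Its Grothendieck group carries the Euler form
\[
\chi(X,Y)=\sum_{i\in\ZZ}(-1)^i\hom(X,\Sigma^iY).
\]

An object $T$ is \emph{presilting} if $\Hom(T,\Sigma^iT)=0$ for all $i>0$, and \emph{silting} if, in addition, it generates $\D$ as a thick subcategory. Silting objects are always taken to be basic. They are ordered by setting $T\geq T'$ if $\Hom(T,\Sigma^iT')=0$ for all $i>0$. We write $d\text{-}\silt\La$ for the set of silting objects $T$ with $\La\geq T\geq\Sigma^{d-1}\La$.

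Let $T=T_1\oplus\dots\oplus T_n$ be a silting object. We will use the following facts from \cite{AI,KY}.
\begin{enumerate}
\item The category $\D_T^{\leq0}=\{X\mid\Hom(T,\Sigma^iX)=0\text{ for all }i>0\}$ is the aisle of a bounded $t$-structure. Moreover, $T\geq T'$ if and only if $\D_T^{\leq0}\supseteq\D_{T'}^{\leq0}$.
\item Let $\cH_T$ be the heart and $\Ho_T^i$ the cohomology functors of this $t$-structure. Then $\Hom(T,-):\cH_T\to\mmod\End(T)$ is an equivalence, and $\Hom(T,\Ho^i_T(X))\cong\Hom(T,\Sigma^iX)$.
\item The simple objects $S_1,\dots,S_n$ of $\cH_T$ can be numbered so that $\hom(T_i,\Sigma^pS_j)=\delta_{ij}\delta_{p0}$. The classes $[T_i]$ and the classes $[S_i]$ form two bases of $K_0(\D)$.
\item Let $\overline T=\bigoplus_{j\neq k}T_j$. Replacing $T_k$ by the cocone of its minimal right $\add\overline T$-approximation gives a silting object, called the \emph{right mutation} of $T$. The \emph{left mutation} is defined dually, and it is strictly smaller than $T$.
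\end{enumerate}
The \emph{simple-minded collections} of $\D$ are precisely the sets $\{S_1,\dots,S_n\}$ arising in this way \cite[Theorem~6.1]{KY}.

\begin{definition}\label{brick}
An object $X\in\D$ is a \emph{brick} if $\End(X)=K$ and $\Hom(X,\Sigma^iX)=0$ for all $i<0$. A set $\X$ of bricks is a \emph{semibrick} if $\Hom(X,\Sigma^iY)=0$ for all $i\leq0$ and all distinct $X,Y\in\X$. The \emph{dimension} of $X$ is $\sum_i\dim\Ho^i(X)$.
\end{definition}

\begin{definition}\cite{Gu}
A pair $(\T,\F)$ of full subcategories of $\D^{[-d+2,0]}(\mmod\La)$ is a \emph{positive torsion pair} if $\T={}^\perp\F$ and $\F=\T^\perp$ in this category, and $\Hom(\T,\Sigma^i\F)=0$ for all $i<0$. In this case, $\T$ is called a \emph{positive torsion class}.
\end{definition}

In an abelian length category, a torsion class is, as usual, a subcategory closed under quotients and extensions. We write $\Fac W$ for the category of quotients of finite sums of copies of $W$. A module $W$ is $\tau$-rigid if and only if $\Ext^1(W,\Fac W)=0$ \cite[Proposition~5.8]{AS}.

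\begin{definition}
A finite-dimensional algebra $B$ is \emph{$E$-finite} if every element of $K_0(\proj B)$ is the class of a presilting complex $P^{-1}\to P^0$ in $\K^b(\proj B)$.
\end{definition}

Equivalently, the $\tau$-tilting fan of $B$ contains every rational ray. A complex $f:P^{-1}\to P^0$ is presilting exactly when every map $P^{-1}\to P^0$ has the form $af+fb$. This property survives reduction modulo an ideal. Hence quotients of $E$-finite algebras are $E$-finite.

We will need the following two theorems.

\begin{theorem}\label{AM}\cite[Theorem~2.4]{AM}
The algebra $\La$ is silting-discrete if and only if, for every silting object $R$, there are finitely many silting objects $T$ with $R\geq T\geq\Sigma R$.
\end{theorem}

\begin{theorem}\label{MP}\cite{MP2}
If $B$ is not $E$-finite, then there is a weight $\theta$ for which $B$ has infinitely many $\theta$-stable modules of the same dimension. In particular, $B$ has infinitely many pairwise $\Hom$-orthogonal bricks of the same dimension.
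\end{theorem}

\section{Extensions between the simple objects of a heart}

\subsection{Quivers of endomorphism algebras}
We start with a version of the no loops theorem. It rests on Lenzing's trace argument \cite{L}, in the form given by Keller \cite{Ke}.

\begin{lemma}\label{noloops}
For every silting object $T$, the quiver of $\End(T)$ has no loops.
\end{lemma}
\begin{proof}
Set $B=\End(T)$, and let $\mathbf B$ be the dg endomorphism algebra of $T$. Its cohomology vanishes in positive degrees, so $\mathrm{HH}_0(\mathbf B)\cong B/[B,B]$. Since $T$ generates $\D$, derived invariance gives $\mathrm{HH}_0(\mathbf B)\cong\mathrm{HH}_0(\La)$. Since $\La$ has finite global dimension, $\mathrm{HH}_0(\La)\cong\mathrm{HH}_0(\La/\rad\La)\cong K^n$. For both facts, see \cite[\S~2]{Ke}. A loop would give $B$ a commutative quotient $K[x]/(x^2)\times K^{n-1}$ of dimension $n+1$, which is impossible.
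\end{proof}

\begin{definition}
We call $\La$ \emph{Kronecker-free} if, for every silting object $T$, the quiver of $\End(T)$ has at most one arrow with any given source and target.
\end{definition}

\begin{lemma}\label{kronecker}
\leavevmode
\begin{enumerate}
\item If $\End(T)$ is $E$-finite for every silting object $T$, then $\La$ is Kronecker-free.
\item Suppose that $\La$ is Kronecker-free. Let $\overline T\oplus U$ be a silting object with $U$ indecomposable, and let $Q\to U$ be the minimal right $\add\overline T$-approximation. Then $Q$ is a direct summand of $\overline T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{noloops}, two parallel arrows join distinct vertices. They would make the Kronecker algebra a quotient of $\End(T)$, and the Kronecker algebra is not $E$-finite.

(2) Let $T_j$ be an indecomposable summand of $\overline T$. Its multiplicity in $Q$ is the codimension in $\Hom(T_j,U)$ of the space of maps factoring through a radical map from $T_j$ to an object of $\add\overline T$. As there is no loop at $U$, every radical endomorphism of $U$ factors through $\add\overline T$. Hence this space contains all maps $T_j\to U$ in the square of the radical of $\End(\overline T\oplus U)$. Its codimension is therefore at most $1$.
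\end{proof}

\subsection{A growth lemma}
The next lemma plays the role of the Golod--Shafarevich inequality.

\begin{lemma}\label{growth}
For each $m\geq1$, there is a constant $a(m)$ with the following property. Let $(e_p)_{p\in\ZZ}$ and $(r_i)_{i\in\ZZ}$ be sequences of nonnegative numbers such that $e_0=r_0=1$, $e_p=0$ for $p\notin[0,m]$, and $r_i=0$ for $i<0$. Suppose that $r_i=O(i)$ and that
\begin{equation}\label{GS}
e_pr_i\leq\sum_{l\geq1}e_{p-1-l}\,r_{i+l}+\sum_{l\geq1}e_{p+1+l}\,r_{i-l}
\end{equation}
for all $p\geq1$ and $i\geq0$. Then $e_p\leq a(m)$ for all $p$.
\end{lemma}
\begin{proof}
Define $a_m=1$ and $a_{p-1}=2m(2a_p+1)^ma_p$ for $1\leq p\leq m$. Set $a(m)=a_0$. Let $e=\max_qe_q$, and let $p\in[0,m]$ be the smallest index with $e\leq a_pe_p$. It suffices to show that $p=0$.

Suppose that $p\geq1$, and set $x=2a_p+1$. Then $e_q\leq a_pe_p$ for all $q$, while for $q<p$ we have
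\[
e_q<\frac{e}{a_{p-1}}\leq\frac{e_p}{2mx^m}.
\]
The sequence $r_ix^{-i}$ tends to zero, so it attains a positive maximum at some $i\geq0$. For this $i$, we have $r_{i+l}\leq x^lr_i$ for all $l\in\ZZ$. The first sum in \eqref{GS} only involves $1\leq l\leq p-1<m$, so it is smaller than $e_pr_i/2$. The second sum is at most $a_pe_pr_i\sum_{l\geq1}x^{-l}=e_pr_i/2$. This contradicts \eqref{GS}.
\end{proof}

\subsection{The uniform bound}

\begin{theorem}\label{bounded}
For each $m\geq1$, there is a constant $b(m)$ with the following property. Suppose that $\La$ is Kronecker-free. Let $T$ be a silting object such that the simple objects of $\cH_T$ satisfy $\Hom(S_i,\Sigma^pS_j)=0$ for all $i,j$ and all $p>m$. Then $\hom(S_i,\Sigma^pS_j)\leq b(m)$ for all $i,j,p$.
\end{theorem}
\begin{proof}
Fix $k$, and set $S=S_k$, $\overline T=\bigoplus_{j\neq k}T_j$, and $e_p=\hom(S,\Sigma^pS)$. We bound $\hom(S,\Sigma^pS_j)$ in three steps.

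\medskip\noindent
\textbf{Step 1.} Iterated mutation at $k$: Set $U_0=T_k$. Define triangles $U_{t+1}\to Q_t\to U_t$ by taking minimal right $\add\overline T$-approximations. Each $\overline T\oplus U_t$ is silting, so each $Q_t$ is a summand of $\overline T$ by Lemma \ref{kronecker}. The objects $Z_t=\Sigma^tU_t$ fit into triangles
\[
\Sigma^tQ_t\to Z_t\to Z_{t+1}.
\]
Let $c=\sum_i\hom(T,\Sigma^iT)$. By induction on $t$, we get that $Z_t\in\D_T^{\leq0}$, that $\sum_i\hom(T,\Sigma^iZ_t)\leq(t+1)c$, and that
\begin{equation}\label{cells}
\hom(Z_t,\Sigma^pS)=\delta_{p0},\qquad\hom(Z_t,\Sigma^pS_j)\leq1\quad\text{for }j\neq k.
\end{equation}
For the last inequality, note that $\Sigma^{t+1}Q_t$ contributes only when $p=t+1$.

For $i<t$, we have $\Hom(\overline T,\Sigma^{-i}Z_t)=\Hom(\overline T,\Sigma^{t-i}U_t)=0$. Thus $S$ is the only possible composition factor of $\Ho_T^{-i}(Z_t)$. Since $S$ has no self-extensions by Lemma \ref{noloops},
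\[
\Ho_T^{-i}(Z_t)\cong S^{r_i}\qquad\text{for }i<t.
\]
The number $r_i$ does not depend on $t>i$, because $\Sigma^tQ_t$ has cohomology only in degrees $\leq-t$. We have $r_i=0$ for $i<0$, $r_0=1$ by \eqref{cells}, and $r_i\leq(i+2)c$ for $i\geq0$.

\medskip\noindent
\textbf{Step 2.} An inequality: Let $Y\in\cH_T$ and $p,i\geq0$. Let $Z=Z_t$ with $t>p+i$. We claim that
\begin{equation}\label{master}
\begin{split}
r_i\hom(S,\Sigma^pY)\leq\hom(Z,\Sigma^{p+i}Y)&+\sum_{l\geq1}r_{i+l}\hom(S,\Sigma^{p-1-l}Y)\\
&+\sum_{l\geq1}r_{i-l}\hom(S,\Sigma^{p+1+l}Y).
\end{split}
\end{equation}
The $t$-structure of $T$ gives triangles
\[
\tau_{\leq-i-1}Z\to\tau_{\leq-i}Z\to\Sigma^iS^{r_i},\qquad\tau_{\leq-i}Z\to Z\to\tau_{\geq-i+1}Z.
\]
Applying $\Hom(-,\Sigma^{p+i}Y)$, we see that the left side of \eqref{master} is at most
\[
\hom(Z,\Sigma^{p+i}Y)+\hom(\tau_{\leq-i-1}Z,\Sigma^{p+i-1}Y)+\hom(\tau_{\geq-i+1}Z,\Sigma^{p+i+1}Y).
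\]
We now filter the two truncations by their cohomology objects. In the middle term, $\Ho_T^{-i-l}(Z)$ contributes only if $l<p$, and then it is $S^{r_{i+l}}$. In the last term, $\Ho_T^{-i+l}(Z)\cong S^{r_{i-l}}$. This gives \eqref{master}.

\medskip\noindent
\textbf{Step 3.} The bounds: Take $Y=S$ and $p\geq1$. By \eqref{cells}, the inequality \eqref{master} becomes \eqref{GS}. Hence $e_p\leq a(m)$ for all $p$ by Lemma \ref{growth}.

Next, take $Y=S$, $p=0$, and $i\geq1$. We get $r_i\leq a(m)(r_0+\dots+r_{i-1})$, so $r_i\leq(a(m)+1)^i$.

Finally, take $Y=S_j$ with $j\neq k$, and $i=0$. We get
\[
\hom(S,\Sigma^pS_j)\leq1+\sum_{l=1}^{p-1}r_l\hom(S,\Sigma^{p-1-l}S_j).
\]
By induction on $p\leq m$, these numbers are bounded in terms of $m$ alone.
\end{proof}

\section{Torsion classes and \texorpdfstring{$E$}{E}-finiteness}
In this section, we prove the derived form of Demonet's conjecture.

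\begin{theorem}\label{demonet}
If $\End(T)$ is $E$-finite for every silting object $T$, then $\La$ is silting-discrete.
\end{theorem}

\subsection{Tilted hearts}\label{tilted}
Fix a silting object $R$, and set $\A=\cH_R\simeq\mmod\End(R)$. For $Y\in\A$, we write $|Y|$ for its length in $\A$, and we set $|\Sigma Y|=|Y|$.

By \cite[Theorem~4.6]{IJY} and \cite[Theorem~2.7]{AIR}, the silting objects $T$ with $R\geq T\geq\Sigma R$ correspond bijectively to the functorially finite torsion classes $\T$ of $\A$. Such a $T$ is the cone of a morphism in $\add R$. Set $M=\Ho_R^0(T)$ and $N=\Ho_R^{-1}(\nu T)$. The torsion pair corresponding to $T$ is
\[
\T=\Fac M=\{Y\in\A\mid\Hom(T,\Sigma Y)=0\},\qquad\F=\{Y\in\A\mid\Hom(T,Y)=0\}.
\]
The heart $\cH_T$ is the tilt of $\A$ in the sense of \cite{HRS}. In particular, $(\Sigma\F,\T)$ is a torsion pair in $\cH_T$. We call a simple object of $\cH_T$ \emph{green} if it lies in $\T$, and \emph{red} if it lies in $\Sigma\F$.

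Since $\Ho_R^i(T)=0$ for $i>0$ and $\Ho_R^i(\nu T)=0$ for $i<-1$, we have
\begin{equation}\label{MN}
\Hom(T,Y)\cong\Hom(M,Y),\qquad\Du\Hom(T,\Sigma Y)\cong\Hom(Y,N)
\end{equation}
for $Y\in\A$. Thus $\T={}^\perp N$ and $N\in\F$. The formulas \eqref{MN} also hold for each summand $T_i$, with $M_i=\Ho^0_R(T_i)$ and $N_i=\Ho_R^{-1}(\nu T_i)$.

\begin{lemma}\label{tilt}
With this notation, the following hold.
\begin{enumerate}
\item A nonzero morphism from an object of $\T$ to a green simple object is an epimorphism in $\A$. If $\Sigma Y$ is a red simple object, then a nonzero morphism from $Y$ to an object of $\F$ is a monomorphism in $\A$.
\item A short exact sequence of $\cH_T$ with terms in $\Sigma\F$ is the shift of a short exact sequence of $\A$. In particular, $|\cdot|$ is additive on it.
\item If $\V\supseteq\T$ is a torsion class of $\A$, then $\Sigma(\V\cap\F)$ is a torsion class of $\cH_T$.
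\item Let $I$ be the basic injective cogenerator of $\cH_T$. The largest subobject of $I$ lying in $\Sigma\F$ is isomorphic to $\Sigma N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first morphism is an epimorphism in $\cH_T$. Its cokernel in $\A$ lies in $\T\subseteq\cH_T$, and so it vanishes. The second statement is dual.

(2) In either heart, the short exact sequences are the triangles with all three terms in that heart.

(3) The class is closed under extensions. A quotient in $\cH_T$ of an object $\Sigma Y$ of the class has the form $\Sigma Y'$ with $Y'\in\F$. No nonzero map from $Y'$ to an object of $\F$ vanishes on $Y$. Hence the cokernel of $Y\to Y'$ in $\A$ lies in $\T\subseteq\V$, and $Y'\in\V$.

(4) For $Y\in\F$, we have natural isomorphisms
\[
\Hom(\Sigma Y,I)\cong\Du\Hom(T,\Sigma Y)\cong\Hom(\Sigma Y,\Sigma N).
\]
Since $N\in\F$, the claim follows from the Yoneda lemma.
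\end{proof}

\begin{proposition}\label{linear}
Suppose that $\La$ is Kronecker-free. There is an integer $C\geq2$, depending only on $\La$ and $R$, with the following property. Let $s\geq1$, and let $\T$ be a functorially finite torsion class of $\A$ which is generated, as a torsion class, by objects of length at most $s$. Then $|M|\leq Cs$, $|N|\leq Cs$, and $|S_i|\leq Cs$ for every simple object $S_i$ of $\cH_T$.
\end{proposition}
\begin{proof}
The constants $c_1,c_2$ below depend only on $\La$ and $R$. Set
\[
\|T_i\|=\sum_Z|\chi(T_i,Z)|,\qquad\mu=\max_i|S_i|,
\]
where $Z$ runs over the simple objects of $\A$.

\medskip\noindent
\textbf{Step 1.} The lengths $|M_i|$, $|N_i|$, and $|S_i|$ are at most $c_1\|T_i\|$: Write $T_i$ as the cone of a radical map $R^{-1}\to R^0$ in $\add R$. For a simple object $Z$ of $\A$, we have $\Hom(T_i,Z)\cong\Hom(R^0,Z)$ and $\Hom(T_i,\Sigma Z)\cong\Hom(R^{-1},Z)$. One of these vanishes, since $Z$ lies in $\T$ or in $\F$. Thus $\|T_i\|$ is the number of indecomposable summands of $R^{-1}\oplus R^0$.

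Now $M_i$ is a quotient of $\Ho^0_R(R^0)$, and $N_i$ is a subobject of $\Ho_R^0(\nu R^{-1})$. This bounds $|M_i|$ and $|N_i|$. By \eqref{MN} and Lemma \ref{tilt}(1), either $S_i$ is a quotient of $M_i$ or $\Sigma^{-1}S_i$ is a subobject of $N_i$. This bounds $|S_i|$.

\medskip\noindent
\textbf{Step 2.} We have $\|T_i\|\leq c_2\mu$: Since $\A$ is a length category with finitely many simple objects, $\Hom(\A,\Sigma^p\A)=0$ for $p\gg0$. Each $S_i$ lies in $\A$ or in $\Sigma\A$. Hence Theorem \ref{bounded} applies with an $m$ independent of $\T$, and the integers $\chi(S_i,S_j)$ are bounded independently of $\T$. In $K_0(\D)$, we have
\[
[S_i]=\sum_j\chi(S_i,S_j)[T_j].
\]
This is a change of basis over $\ZZ$, so the inverse matrix also has bounded entries. Thus $[T_i]$ is a combination of the $[S_j]$ with bounded coefficients. The claim follows, as $|\chi(S_j,Z)|$ is at most a constant times $|S_j|$.

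\medskip\noindent
\textbf{Step 3.} The ratio $\mu/s$ is bounded: A green simple object receives a nonzero map from one of the generators of $\T$. By Lemma \ref{tilt}(1), it has length at most $s$.

Let $Z$ be a simple object of $\A$. Then $[Z]=\sum_i\chi(T_i,Z)[S_i]$. The coefficients are all nonnegative if $Z\in\T$, and all nonpositive if $Z\in\F$. The length function of $\A$ extends to a homomorphism on $K_0(\D)$, which sends $[S_i]$ to $|S_i|$ if $S_i$ is green, and to $-|S_i|$ if $S_i$ is red. Applying it and summing over $Z$, we obtain
\[
\sum_{S_i\text{ red}}\|T_i\|\,|S_i|\leq n+\sum_{S_i\text{ green}}\|T_i\|\,|S_i|\leq n+nc_2\mu s.
\]
If $\mu>s$, then $\mu$ is attained by a red simple object, and the left side is at least $\mu^2/c_1$ by Step 1. In this case, $\mu\leq nc_1(1+c_2)s$.

The three steps together give the required bounds.
\end{proof}

\subsection{Submodules of \texorpdfstring{$\tau$}{tau}-rigid modules}
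The following proposition holds without any assumption on global dimension. The first step of its proof is the classical passage from integral to real positivity of a quadratic form, as in \cite{Dr}.

\begin{proposition}\label{small}
For each $H\geq1$, there is an integer $h\geq1$ with the following property. Let $B$ be a basic $E$-finite algebra of dimension at most $H$, and let $W$ be a $\tau$-rigid $B$-module. Then there exists $Z\in\Fac W$ such that
\[
\dim Z\leq h\qquad\text{and}\qquad\hom(Z,W)\geq\dim W.
\]
\end{proposition}
\begin{proof}
We may assume that $W\neq0$. Replacing $B$ by a quotient, we may also assume that $W$ is faithful. Then $\Du B\in\Fac W$, so $\Hom(\Du B,\tau W)=0$ and $W$ has projective dimension at most $1$.

Let $P_1,\dots,P_r$ be the indecomposable projective modules, and identify $K_0(\proj B)$ with $\ZZ^r$. For $x\in\RR^r$ and $Y\in\mmod B$, set
\[
\|x\|=\sum_i|x_i|,\qquad\langle x,Y\rangle=\sum_ix_i\hom(P_i,Y),\qquad q(x)=\sum_{i,j}x_ix_j\hom(P_i,P_j).
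\]
Let $\sigma$ be the rational polyhedral cone of all $x$ such that $\langle x,Y\rangle\geq0$ for every quotient $Y$ of $\Du B$.

For $x\in\ZZ^r$, let $P_x$ be a minimal $2$-term presilting complex of class $x$. Set $Z_x=\Ho^0(P_x)$ and $N_x=\Ho^{-1}(P_x\otimes_B\Du B)$. As in \S~\ref{tilted}, we have
\begin{equation}\label{pairing}
\langle x,Y\rangle=\hom(Z_x,Y)-\hom(Y,N_x),\qquad\Hom(Z_x,N_x)=0.
\end{equation}
The two terms of $P_x$ have no common summand, so $\dim Z_x\leq H\|x\|$; see also \cite[\S\S~2--3]{AIR}.

\medskip\noindent
\textbf{Step 1.} There is $\varepsilon>0$, depending only on $H$, such that $q(x)\geq\varepsilon\|x\|^2$ on $\sigma$: Let $x\in\sigma$ be a nonzero integral vector. The image $Y$ of a nonzero map $\Du B\to N_x$ would satisfy $\langle x,Y\rangle<0$ by \eqref{pairing}. Hence $\Ho^{-1}(P_x)\cong\Hom(\Du B,N_x)=0$. So $P_x$ is isomorphic to a module, and $q(x)=\dim\End(P_x)>0$.

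By continuity, $q\geq0$ on $\sigma$. Suppose that $q(y)=0$ for some nonzero $y\in\sigma$. Consider the face of $\sigma$ containing $y$ in its relative interior, and let $V$ be its linear span. Then $y$ is a local minimum of $q|_V$, so it lies in the radical of $q|_V$. This radical is a rational subspace. Its rational points near $y$ are nonzero zeros of $q$ in $\sigma$, which is a contradiction.

Thus $q$ is positive on $\sigma\setminus\{0\}$, and compactness gives a suitable $\varepsilon$. Both $q$ and $\sigma$ are defined by integers between $0$ and $H$, and $r\leq H$. So only finitely many pairs $(q,\sigma)$ occur, and $\varepsilon$ can be chosen to depend only on $H$.

\medskip\noindent
\textbf{Step 2.} Construction of $Z$: Let $g\in\ZZ^r$ be the class of $W$. Then
\[
\langle g,Y\rangle=\hom(W,Y)-\dim\Ext^1(W,Y).
\]
Since $\Du B\in\Fac W$, we get $g\in\sigma$. We also have $\langle g,W\rangle=q(g)$ and $\dim W\leq H\|g\|$.

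Set $\lambda=2H/(\varepsilon\|g\|)$, define $x\in\ZZ^r$ by $x_i=\lfloor\lambda g_i\rfloor$, and let $Z=Z_x$. Then $\|x\|\leq2H/\varepsilon+H$, so $\dim Z$ is bounded in terms of $H$. Moreover,
\[
\hom(Z,W)\geq\langle x,W\rangle\geq\lambda q(g)-\dim W\geq2H\|g\|-\dim W\geq\dim W.
\]
Finally, let $Z'$ be the torsion-free quotient of $Z$ with respect to the torsion class $\Fac W$. Then $\Hom(W,Z')=0$, so \eqref{pairing} gives
\[
\hom(Z,Z')=\langle x,Z'\rangle\leq\lambda\langle g,Z'\rangle\leq0.
\]
Hence $Z'=0$ and $Z\in\Fac W$.
\end{proof}

\subsection{Minimal torsion classes with infinitely many bricks}
We recall two results from \cite{DIJ}, valid for the module category of any finite-dimensional algebra, and hence for $\A$.
\begin{enumerate}
\item[(D1)] A functorially finite torsion class $\T$ has $n$ mutations, all functorially finite. Each torsion class $\V\supsetneq\T$ contains a mutation $\T'\supsetneq\T$. Each torsion class $\V\subsetneq\T$ is contained in a mutation $\T'\subsetneq\T$ \cite[Theorem~3.1]{DIJ}.
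\item[(D2)] Non-isomorphic bricks generate different torsion classes \cite[\S~4]{DIJ}.
\end{enumerate}
A nonzero object of $\A$ which is not a brick is an extension of two of its proper quotients, namely the image and the cokernel of a suitable endomorphism. By induction, the torsion class generated by an object is also generated by the bricks among its quotients. Hence a torsion class with finitely many bricks contains finitely many torsion classes. Starting from $0$ and applying (D1) repeatedly, we see that it is functorially finite.

Extremal torsion classes like the one below were used in \cite{S}. For the semicontinuity argument, compare \cite{GLS}.

\begin{lemma}\label{minimal}
Suppose that $\A$ has infinitely many torsion classes. Then there is a torsion class $\cU$ in $\A$ such that, for every $s\geq1$, the torsion class $\T_s$ generated by the objects of $\cU$ of length at most $s$ is functorially finite and different from $\cU$.
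\end{lemma}
\begin{proof}
Call a torsion class \emph{large} if it contains infinitely many bricks. Then $\A$ is large.

\medskip\noindent
\textbf{Step 1.} There is a minimal large torsion class $\cU$: By Zorn's lemma, it suffices to show that the intersection $\T$ of a chain $(\cU_\alpha)$ of large torsion classes is large. If it is not, then $\T$ is functorially finite, so $\T={}^\perp N$ for some $N\in\A$. Choose $\alpha$ such that the $\cU_\alpha$-torsion subobject of $N$ has minimal length. This subobject lies in every member of the chain, so it lies in $\T$ and is zero. Thus $\cU_\alpha\subseteq{}^\perp N=\T$, a contradiction.

\medskip\noindent
\textbf{Step 2.} The class $\cU$ is not generated by finitely many objects: Otherwise, Zorn's lemma gives a maximal proper torsion subclass of $\cU$. This subclass is not large, so it is functorially finite. By (D1), so is $\cU$. Again by (D1), every proper torsion subclass of $\cU$ lies in one of finitely many torsion classes which are not large. So $\cU$ contains finitely many torsion classes, contradicting (D2).

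\medskip\noindent
\textbf{Step 3.} The class $\cU$ contains finitely many bricks of each length: Suppose not. View an infinite set of non-isomorphic bricks in $\cU$ of the same length as a set of points in a module variety of $\End(R)$. Let $V$ be minimal among the closed subsets containing infinitely many of these points, and let $X_1,X_2,\dots$ be infinitely many of them in $V$. Every infinite subset of $\{X_1,X_2,\dots\}$ is dense in $V$.

The torsion class $\cU\cap{}^\perp X_1$ is properly contained in $\cU$, so it is not large. Hence $\hom(X_i,X_1)\geq1$ for almost all $i$. By upper semicontinuity, $\hom(X,X_1)\geq1$ for all $X\in V$. Since $\hom(X_1,X_1)=1$, the spaces $\Hom(X,X_1)$ form a line bundle on a neighbourhood of $X_1$ in the reduced variety $V$. A local generator is an isomorphism at $X_1$, and hence near $X_1$. Thus $X_i\cong X_1$ for some $i\geq2$, a contradiction.

\medskip
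By Step 3, each $\T_s$ is generated by finitely many bricks. By Step 2, it differs from $\cU$. So it is not large, and it is functorially finite.
\end{proof}

\subsection{Proof of Theorem \ref{demonet}}
\begin{proof}
By Lemma \ref{kronecker}, $\La$ is Kronecker-free. Suppose that it is not silting-discrete. By Theorem \ref{AM}, there is a silting object $R$ such that $\A=\cH_R$ has infinitely many torsion classes. Let $C$ be as in Proposition \ref{linear}, and let $\cU$ and $\T_s$ be as in Lemma \ref{minimal}. Set $\F_s=\T_s^\perp$, and write $f_sX$ for the largest quotient of $X\in\A$ lying in $\F_s$.

For the first two steps, fix $s\geq1$. Let $T$ be the silting object corresponding to $\T_s$. By Lemma \ref{tilt}(3),
\[
\cG=\Sigma(\cU\cap\F_s)
\]
is a torsion class of $\cH_T$. By the definition of $\T_s$,
\begin{equation}\label{big}
|W|>s\qquad\text{for every nonzero }W\in\cG.
\end{equation}
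Write $\ell(W)$ for the length of $W$ in $\cH_T$. Expanding $[W]$ in the classes of the simple objects of $\cH_T$ and using Proposition \ref{linear}, we get
\begin{equation}\label{compare}
|W|\leq Cs\,\ell(W)\qquad\text{for every }W\in\cG.
\end{equation}

\medskip\noindent
\textbf{Step 1.} The Loewy length in $\cH_T$ of the objects of $\cG$ is bounded independently of $s$: Let $I$ be the basic injective cogenerator of $\cH_T$. By Lemma \ref{tilt}(2),(4) and Proposition \ref{linear}, a subobject $J\in\cG$ of $I$ satisfies $|J|\leq Cs$. By \eqref{big}, any filtration of $J$ with nonzero factors in $\cG$ has fewer than $C$ factors.

For $L\geq0$, let $\cG_L$ be the extension closure of the class of objects of $\cG$ with Loewy length at most $L$. That class is closed under quotients, so $\cG_L$ is a torsion class. Let $J_L$ be the $\cG_L$-torsion subobject of $I$. By the previous paragraph, $J_L$ has Loewy length at most $CL$. Each object of $\cG_L$ embeds in a sum of copies of $J_L$.

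Define $L_0=0$ and $L_{i+1}=CL_i+1$. The $C$ factors of the filtration
\[
0=J_{L_0}\subseteq J_{L_1}\subseteq\dots\subseteq J_{L_C}
\]
lie in $\cG$, so one of them vanishes. Choose $i<C$ with $J_{L_{i+1}}=J_{L_i}$. For $W\in\cG$, the quotient $W/\rad^{CL_i+1}W$ lies in $\cG_{L_{i+1}}$. It therefore embeds in a sum of copies of $J_{L_i}$, and has Loewy length at most $CL_i$. By Nakayama's lemma, $\rad^{CL_i}W=0$.

Thus all objects of $\cG$ are modules over $B=\End(T)/\rad^{L_C}\End(T)$. This algebra is $E$-finite. Its quiver has at most $n^2$ arrows, so $\dim B\leq H$ for a constant $H$ depending only on $n$ and $C$. Let $h$ be the integer given by Proposition \ref{small} for this $H$, and set
\[
u=Ch,\qquad\eta=\frac1{Ch^2}.
\]
These constants do not depend on $s$.

\medskip\noindent
\textbf{Step 2.} A decay estimate: Let $s'\geq s$, let $T'$ be the silting object corresponding to $\T_{s'}$, and set $M'=\Ho_R^0(T')$. We claim that
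\begin{equation}\label{decay}
|f_{us}M'|\leq(1-\eta)\,|f_sM'|.
\end{equation}

Set $W=\Sigma f_sM'$. It lies in the torsion class $\Sigma(\T_{s'}\cap\F_s)\subseteq\cG$ of $\cH_T$. Let $M''\in\T_s$ be the kernel of $M'\to f_sM'$. For $Y\in\T_{s'}\cap\F_s$, consider the exact sequence
\[
\Hom(M'',Y)\to\Hom(f_sM',\Sigma Y)\to\Hom(M',\Sigma Y).
\]
The first term vanishes as $Y\in\F_s$. The last term vanishes as $M'$ is $\Ext$-projective in $\T_{s'}$. Hence $\Ext^1_{\cH_T}(W,\Fac W)=0$, and $W$ is a $\tau$-rigid $B$-module.

Proposition \ref{small} gives $Z\in\cG$ with $\ell(Z)\leq h$ and $\hom(Z,W)\geq\ell(W)$. Let $W'\subseteq W$ be the sum in $\cH_T$ of the images of all maps $Z\to W$. Then
\[
\ell(W)\leq\hom(Z,W')\leq h\,\ell(W').
\]
Adding these images one at a time, we obtain a filtration of $W'$ whose factors are nonzero quotients of $Z$. There are at least $\ell(W')/h$ factors, and they lie in $\cG$. Using Lemma \ref{tilt}(2), \eqref{big}, and \eqref{compare}, we get
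\[
|W'|\geq\frac{s\,\ell(W')}{h}\geq\frac{s\,\ell(W)}{h^2}\geq\eta\,|W|.
\]

On the other hand, $|Z|\leq us$ by \eqref{compare}. Thus $Z$ lies in $\Sigma(\T_{us}\cap\F_s)$. This is a torsion class of $\cH_T$, so it also contains $W'$. By Lemma \ref{tilt}(2), $\Sigma^{-1}W'$ is a subobject of $f_sM'$ in $\A$. Since it lies in $\T_{us}$, it is contained in the kernel of $f_sM'\to f_{us}M'$. This proves \eqref{decay}.

\medskip\noindent
\textbf{Step 3.} The contradiction: Choose $j$ with $C(1-\eta)^j<1$. The classes $\T_s$ have union $\cU$, and none of them equals $\cU$. So there is $s'>u^j$ with $\T_{s'}\neq\T_{s'-1}$. Let $M'$ be as in Step 2.

Since $M'$ generates $\T_{s'}$, the object $f_{s'-1}M'$ is nonzero. It lies in $\cU\cap\F_{s'-1}$, so it has length at least $s'$. It is also a quotient of $f_{u^j}M'$. Applying \eqref{decay} for $s=1,u,\dots,u^{j-1}$, and then Proposition \ref{linear}, we obtain
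\[
s'\leq|f_{u^j}M'|\leq(1-\eta)^j|M'|\leq(1-\eta)^jCs'<s'.
\]
This is absurd. Hence $\La$ is silting-discrete.
\end{proof}

\section{Silting objects, bricks, and positive torsion classes}
It remains to relate Theorem \ref{demonet} to the truncated derived categories. The next proposition is close to results of \cite{AMY} and \cite{HW}. We include a proof of the form that we need.

\begin{proposition}\label{aisles}
Suppose that $d\text{-}\silt\La$ is finite.
\begin{enumerate}
\item Let $\cP$ be a full subcategory of $\D$, closed under $\Sigma$ and extensions, such that $\Sigma^{d-1}\D_\La^{\leq0}\subseteq\cP\subseteq\D_\La^{\leq0}$. Then $\cP=\D_T^{\leq0}$ for some $T\in d\text{-}\silt\La$.
\item Every semibrick in $\D^{[-d+2,0]}(\mmod\La)$ consists of simple objects of $\cH_T$ for some $T\in d\text{-}\silt\La$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Choose $T\in d\text{-}\silt\La$ minimal such that $\cP\subseteq\D_T^{\leq0}$. Suppose that $\Hom(\cP,S_k)=0$ for some $k$. For $X\in\cP$, the top of $\Ho_T^0(X)$ does not contain $S_k$. So every map $T_k\to X$ factors through $\add\bigoplus_{j\neq k}T_j$. It follows that $\cP\subseteq\D_{T'}^{\leq0}$, where $T'$ is the left mutation of $T$ at $k$. Since $\Sigma^{d-1}\La\in\cP$, the object $T'$ is again $d$-term. This contradicts the choice of $T$.

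Hence, for each $k$, there is a nonzero map $X\to S_k$ with $X\in\cP$. Its cocone $X'$ lies in $\D_T^{\leq0}$. Suppose that $\Sigma^{j+1}\D_T^{\leq0}\subseteq\cP$ for some $j\geq0$. The triangle $\Sigma^jX\to\Sigma^jS_k\to\Sigma^{j+1}X'$ shows that $\Sigma^jS_k\in\cP$ for all $k$. Thus $\Sigma^j\D_T^{\leq0}\subseteq\cP$. Starting from $j=d-2$ and descending, we get $\D_T^{\leq0}\subseteq\cP$.

(2) Let $\X$ be the semibrick. Let $\cP$ be the extension closure of the following generators: the objects of $\Sigma^{d-1}\D_\La^{\leq0}$, and the objects $\Sigma^iX$ with $X\in\X$ and $i\geq0$. By (1), $\cP=\D_T^{\leq0}$ for some $T\in d\text{-}\silt\La$.

Let $X\in\X$. The only generator with a nonzero map to $X$ is $X$ itself. In particular, $\Hom(\Sigma\cP,X)=0$, so $X\in\cH_T$. Let $S$ be a simple subobject of $X$. As $S\in\cP$, there is a nonzero map $Y\to S$ from a generator. The composite $Y\to S\to X$ is nonzero because $Y\in\D_T^{\leq0}$. So $Y=X$ and the composite is invertible. Hence $X=S$.
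\end{proof}

\begin{theorem}\label{main}
Let $\La$ be a finite-dimensional algebra of finite global dimension over an algebraically closed field. The following are equivalent.
\begin{enumerate}
\item $\La$ is silting-discrete, that is, $d\text{-}\silt\La$ is finite for every $d\geq2$.
\item $\End(T)$ is $E$-finite for every silting object $T$.
\item For every $d$, the category $\D^{[-d+2,0]}(\mmod\La)$ has finitely many bricks of each dimension.
\item For every $d$, each semibrick in $\D^{[-d+2,0]}(\mmod\La)$ is finite.
\item Each finite semibrick in $\D$ is contained in a simple-minded collection.
\item For every $d$, the category $\D^{[-d+2,0]}(\mmod\La)$ has at most countably many positive torsion classes.
\end{enumerate}
If these conditions fail, then some $\D^{[-d+2,0]}(\mmod\La)$ contains an infinite semibrick whose members all have the same dimension, and it has at least $2^{\aleph_0}$ positive torsion classes.
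\end{theorem}
\begin{proof}
$(2\Rightarrow1)$ This is Theorem \ref{demonet}.

\smallskip\noindent
$(1\Rightarrow3$, $1\Rightarrow5)$ These follow from Proposition \ref{aisles}(2), since a finite semibrick has a shift lying in some $\D^{[-d+2,0]}(\mmod\La)$.

\smallskip\noindent
$(5\Rightarrow4)$ A simple-minded collection has $n$ members.

\smallskip\noindent
$(1\Rightarrow6)$ Let $(\T,\F)$ be a positive torsion pair in $\D^{[-d+2,0]}(\mmod\La)$. The category
\[
\cP=\{X\in\D_\La^{\leq0}\mid\Hom(\Sigma^iX,\F)=0\text{ for all }i\geq0\}
\]
satisfies the hypotheses of Proposition \ref{aisles}(1). By positivity, $\T=\cP\cap\D^{[-d+2,0]}(\mmod\La)$. So there are finitely many possibilities for $\T$.

\smallskip\noindent
$(6\Rightarrow4)$ Let $\X$ be a semibrick in $\D^{[-d+2,0]}(\mmod\La)$, and let $\X'\subseteq\X$. Working in this category, and with the standard truncations, set
\[
\F=\{F\mid\Hom(\Sigma^i\X',F)=0\text{ for all }i\geq0\},\qquad\T={}^\perp\F.
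\]
The class $\F$ is the right orthogonal of the objects $\tau_{\geq-d+2}\Sigma^iX$ with $X\in\X'$ and $i\geq0$. Hence $\F=\T^\perp$. For $F\in\F$ and $i\geq0$, we have $\tau_{\leq0}\Sigma^{-i}F\in\F$, so $\Hom(\T,\Sigma^{-i}F)=0$. Thus $(\T,\F)$ is a positive torsion pair.

We have $\X'\subseteq\T$ and $\X\setminus\X'\subseteq\F$. So different subsets of $\X$ give different positive torsion classes. If $\X$ is infinite, this produces at least $2^{\aleph_0}$ of them.

\smallskip\noindent
$(3\Rightarrow2$, $4\Rightarrow2)$ Suppose that $\End(T)$ is not $E$-finite. By Theorem \ref{MP}, the heart $\cH_T$ contains infinitely many pairwise $\Hom$-orthogonal bricks of the same length. They form a semibrick in $\D$. Each is filtered by the same number of simple objects of $\cH_T$. So their dimensions are bounded, and their cohomology lies in a fixed range of degrees. After shifting and passing to an infinite subset, we obtain an infinite semibrick in some $\D^{[-d+2,0]}(\mmod\La)$ whose members have the same dimension. Hence (3) and (4) fail.

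Together with the construction in $(6\Rightarrow4)$, this also proves the last assertion.
\end{proof}

\section{Examples}

\begin{example}
The conditions of Theorem \ref{main} cannot be tested in $\mmod\La$ alone. Let $m\geq2$. Let $Q$ consist of two paths of length $m$ from a vertex $a$ to a vertex $z$, with no other common vertex. Let $\La$ be the quotient of $KQ$ by all paths of length $2$. The separated quiver is a union of quivers of type $A$, so $\La$ is representation-finite. In particular, it is $E$-finite and $2\text{-}\silt\La$ is finite.

For $i\geq0$, the space $\Ext^i(S_a,S_z)$ has a basis indexed by the paths of length $i$ from $a$ to $z$. Hence $\{S_a,\Sigma^{m-1}S_z\}$ is a semibrick, and $\hom(S_a,\Sigma^mS_z)=2$. The middle terms of the non-split triangles
\[
\Sigma^{m-1}S_z\to X_\lambda\to S_a,\qquad\lambda\in\mathbb P^1(K),
\]
form an infinite semibrick of objects of dimension $2$ in $\D^{[-m+1,0]}(\mmod\La)$. By Proposition \ref{aisles}, the set $(m+1)\text{-}\silt\La$ is infinite.
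\end{example}

\begin{example}
Proposition \ref{small} fails without $E$-finiteness. Let $B$ be the Kronecker algebra, and let $W$ be an indecomposable preinjective module. The indecomposable objects of $\Fac W$ are $W$ and the smaller preinjective modules, and the latter have no nonzero maps to $W$. So a module $Z\in\Fac W$ with $\hom(Z,W)\neq0$ has dimension at least $\dim W$, which is unbounded.

Here the class $\cU$ of Lemma \ref{minimal} can be taken to consist of the preinjective modules. For $s\geq3$, the $\Ext$-projective generator of $\T_s$ is the sum of its two largest indecomposable objects. So the length of this generator is linear in $s$, while the decay estimate \eqref{decay} fails.
\end{example}

\end{document}
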